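# Symmetric chain decompositions of the hypercube that are far from Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *symmetric chain decomposition* (SCD) partitions the hypercube $Q_n$ into monotone paths, each placed symmetrically around the middle level. Gregor, Mička and Mütze (*J. Combin. Theory Ser. B*, 2023) conjectured that every SCD is contained in a Hamiltonian cycle. Our first main result is that this holds for $n\in\{2,3\}$ and fails for every $n\ge4$. Our second main result is that it is not even approximately true. For all large $n$, there is an SCD of which every Hamiltonian cycle misses a constant fraction of the edges. There is also an SCD in which almost every chain cannot be joined end to end with any other chain. On the positive side, every SCD of $Q_n$ is contained in a Hamiltonian cycle of $Q_{n+2}$, and two additional dimensions are best possible. The construction of this cycle uses the suspended graphs behind the zigzag method of Brenner, Cardinal, McConville, Merino and Mütze.

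## 1. Introduction

### 1.1. Gray codes with prescribed subpaths

The *hypercube* $Q_n$ has the subsets of $[n]=\{1,\dots,n\}$ as vertices, two of them being adjacent if they differ in one element. Its Hamiltonian cycles are the cyclic binary Gray codes. A classical line of research asks which sets of edges can be prescribed in such a code.

Ruskey and Savage [RS93] asked whether every matching of $Q_n$ extends to a Hamiltonian cycle. Fink proved this for perfect matchings [Fin07]. He also proved that every matching extends to a *2-factor*, i.e., to a spanning 2-regular subgraph [Fin19]. In this paper the prescribed pieces are long paths.

### 1.2. The zigzag method

The Steinhaus–Johnson–Trotter algorithm lists permutations by inserting the largest value at all positions of a shorter permutation, sweeping back and forth. Brenner, Cardinal, McConville, Merino and Mütze [BCM+25] identified the structure that makes this work. The graph is *suspended* over a smaller one: its vertices are partitioned into paths, called *fibers*, whose first vertices and whose last vertices each form a copy of the smaller graph.

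A Hamiltonian cycle then traverses each fiber completely and changes fibers only at their ends. In this way they proved that the graph of regions of a supersolvable arrangement is Hamiltonian, a result obtained independently in [KSSW25]. The hypercube, with fibers of length 1, is the simplest example.

### 1.3. Symmetric chain decompositions

A *symmetric chain* in $Q_n$ is a path $x_k\subset x_{k+1}\subset\dots\subset x_{n-k}$ with $|x_i|=i$. A *symmetric chain decomposition*, or SCD, is a partition of the vertices of $Q_n$ into symmetric chains. SCDs exist for all $n$ [dBTK51]. Each has
$$N_n:=\binom{n}{\lfloor n/2\rfloor}$$
chains and therefore $2^n-N_n$ edges. We say that an SCD *extends* to a subgraph if that subgraph contains all its edges.

Streib and Trotter [ST14] showed that for every $n\ge2$ some SCD extends to a Hamiltonian cycle. Gregor, Mička and Mütze [GMM23] proved this for the well-known SCD of Greene and Kleitman [GK76], and they proposed the following.

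**Conjecture** ([GMM23]). *Every SCD of $Q_n$, $n\ge2$, extends to a Hamiltonian cycle.*

In the language above, the conjecture says that the chains of any SCD can serve as the fibers of a Gray code. It is still cited as a conjecture in the recent paper [Dzo26], and we know of no earlier counterexample.

### 1.4. Our results

We first determine the dimensions in which the conjecture holds.

**Theorem 1.** *For $n\in\{2,3\}$, every SCD of $Q_n$ extends to a Hamiltonian cycle. For every $n\ge4$, there is an SCD of $Q_n$ that does not. For every $n\ge5$, there is one that does not even extend to a 2-factor.*

The obstructions in Theorem 1 are small, so one may hope that the conjecture holds after changing a few edges. Indeed, an SCD has only $N_n=O(2^n/\sqrt n)$ fewer edges than a Hamiltonian cycle. Our second main result rules this out.

**Theorem 2.** *For all sufficiently large $n$, there is an SCD of $Q_n$ such that every 2-factor, and in particular every Hamiltonian cycle, misses at least $2^n/400$ of its edges.*

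For 2-factors, only the constant can be improved, and not beyond $1/2$. To see this, take every second edge of each chain and extend this matching to a 2-factor by [Fin19].

Instead of giving up edges, one may keep the chains intact and give up vertices. This fails as well. We call a chain *isolated* if neither of its end vertices is adjacent to an end vertex of any chain.

**Theorem 3.** *There are SCDs of $Q_n$ in which all but $O(N_n/\sqrt n)$ chains are isolated, and in which the remaining chains cover only $O(2^n/\sqrt n)$ vertices. Hence every path or cycle formed by joining at least two of the chains end to end visits only an $O(1/\sqrt n)$ fraction of the vertices.*

The conjecture does become true if the cycle may leave the cube. We identify $Q_n$ with the subcube of $Q_{n+k}$ formed by the subsets of $[n]$.

**Theorem 4.** *For $n\ge2$, every SCD of $Q_n$, and more generally every partition of its vertices into paths, extends to a Hamiltonian cycle of $Q_{n+2}$. There is an SCD of $Q_6$ that does not extend to a 2-factor of $Q_7$.*

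All proofs are elementary. The positive part of Theorem 4 is the zigzag method with suitably chosen fibers. For the negative results, we cut $Q_n$ into grids, each of which is a product of two chains. The symmetric chains of a grid are then built by inserting a new largest value at an arbitrary position of a permutation, which resembles the Steinhaus–Johnson–Trotter step. This lets us place the ends of the chains almost freely, and we place them where a cycle cannot link them.

### 1.5. Outline of the paper

Section 2 introduces the terminology and the construction. Theorems 1 and 4 are proved in Section 3, and Theorems 2 and 3 in Section 4.

## 2. Background and terminology

### 2.1. Chains and connectors

The *level* of a vertex $v$ of $Q_n$ is $|v|$. In examples we write $134$ for $\{1,3,4\}$. The *length* of a chain is its number of edges. Its smallest and largest vertices are its *bottom* and *top*, and both are called *ends*. They coincide for a chain of length 0.

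The *height* and *depth* of a vertex are its distances from the bottom and from the top of its chain, respectively. A *connector* of an SCD is an edge of $Q_n$ that joins two ends and is not an edge of a chain.

**Lemma 5.** *If an SCD extends to a 2-factor $H$, then all other edges of $H$ are connectors. Each end of a chain of positive length is incident with exactly one of them, and each chain of length 0 with exactly two.*

*Proof.* Every vertex has degree 2 in $H$, and a vertex that is not an end already has degree 2 in its chain. ∎

### 2.2. Suspension

Let $G$ and $H$ be graphs. Suppose that the vertices of $G$ are partitioned into paths $P_x$ of positive length, one for each vertex $x$ of $H$, where $P_x$ leads from $x^-$ to $x^+$. We say that $G$ is *suspended over $H$ with fibers $P_x$* if $x^-y^-$ and $x^+y^+$ are edges of $G$ for every edge $xy$ of $H$.

The following is the zigzag lemma of [BCM+25], in the form that we need.

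**Lemma 6.** *If $G$ is suspended over $H$, and $H$ has a Hamiltonian cycle of even length, then $G$ has a Hamiltonian cycle that contains all fibers.*

*Proof.* Let $x_1,\dots,x_{2k}$ be the cycle. Traverse $P_{x_i}$ from $x_i^-$ to $x_i^+$ for odd $i$, and in the opposite direction for even $i$. Consecutive fibers are joined by the edges $x_i^+x_{i+1}^+$ and $x_i^-x_{i+1}^-$, respectively. The edge $x_{2k}^-x_1^-$ closes the cycle. ∎

### 2.3. Symmetric chains in grids

The *$(a,b)$-grid* is the Cartesian product of two paths, on the points $(i,j)$ with $0\le i\le a$ and $0\le j\le b$. It is suspended over one path, with copies of the other as fibers. The *rank* of $(i,j)$ is $i+j$. A *symmetric chain* in the grid is a rank-increasing path from some rank $r$ to rank $a+b-r$.

The choices $p_r=0$ and $p_r=r$ in the next lemma give the classical decompositions into hooks [dBTK51]. That other choices work too is a simple observation, which we do not claim as new.

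**Lemma 7.** *Let $m=\min\{a,b\}$, and choose any $p_r\in\{0,\dots,r\}$ for $r=0,\dots,m$. Then the $(a,b)$-grid can be partitioned into symmetric chains $K_0,\dots,K_m$ such that $K_r$ has*
$$\text{bottom }(p_r,\;r-p_r)\qquad\text{and top }(a-r+p_r,\;b-p_r).$$

*Proof.* We define permutations $w_r$ of $\{0,\dots,r\}$, with positions numbered from 0. Let $w_0=(0)$, and obtain $w_r$ from $w_{r-1}$ by inserting the value $r$ at position $p_r$. This step increases the position of each old value by 0 or 1.

Rank $k$ of the grid has $r(k)+1$ points, where $r(k):=\min\{k,m,a+b-k\}$. List them by increasing first coordinate, so that the point at position $q$ has first coordinate
$$\max\{0,k-b\}+q. \tag{1}$$
Label this point with the entry of $w_{r(k)}$ at position $q$, and let $K_r$ be the set of points labeled $r$. Then $K_r$ has exactly one point of each rank $r,\dots,a+b-r$, and no other points.

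Consider the points of $K_r$ of two consecutive ranks $k$ and $k+1$.

- If $k<m$, then the first term of (1) stays 0, and $q$ increases by 0 or 1.
- If $m\le k<a+b-m$, then $q$ is unchanged, and the first term increases by 0 or 1.
- If $k\ge a+b-m$, then the first term increases by 1, and $q$ decreases by 0 or 1.

In each case the first coordinate increases by 0 or 1, so the two points are adjacent. Hence $K_r$ is a symmetric chain. In ranks $r$ and $a+b-r$ we use the permutation $w_r$, which has the value $r$ at position $p_r$. The formulas for the ends now follow from (1). ∎

### 2.4. Product decompositions

Fix a partition $[n]=A\cup B$, and write the vertices of $Q_n$ as pairs $(x,y)$ with $x\subseteq A$ and $y\subseteq B$. Fix SCDs of the cubes on $A$ and on $B$.

For chains $C$ and $C'$ of these two SCDs, of lengths $a$ and $b$, the set $C\times C'$ induces an $(a,b)$-grid. The coordinates of $(x,y)$ in this grid are the heights of $x$ and of $y$. These grids partition the vertices of $Q_n$.

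A point of rank $k$ in $C\times C'$ lies in level $(n-a-b)/2+k$, so symmetric chains of the grid are symmetric chains of $Q_n$. Applying Lemma 7 in every grid thus gives an SCD of $Q_n$, which we call a *product decomposition*. The numbers $p_r$ may be chosen independently in different grids. We refer to $r$ as the *index* of the chain $K_r$.

For $v=(x,y)$ we define
$$\delta(v):=|x|-|y|.$$
This function changes by exactly 1 along every edge of $Q_n$, and $\delta(v)\equiv|v|\pmod 2$. If $\delta_0$ denotes its value at the point $(0,0)$ of a grid, then Lemma 7 gives
$$\delta(\text{bottom of }K_r)=\delta_0-r+2p_r,\qquad \delta(\text{top of }K_r)=\delta_0+a-b-r+2p_r. \tag{2}$$

## 3. Proofs of Theorems 1 and 4

### 3.1. An end without connectors

**Lemma 8.** *For every $n\ge6$, there is an SCD of $Q_n$ with an end $w$ that is incident with no connector. For $n=6$, the vertex $w$ forms a chain of length 0.*

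*Proof.* Let $A=\{1,2,3\}$, with the SCD consisting of
$$C=(\emptyset,1,12,123),\qquad (2,23),\qquad (3,13).$$
Let $B=[n]\setminus A$ and $b=|B|\ge3$. Take any SCD on $B$, and let $C'=(y_0,\dots,y_b)$ be its chain through $y_0=\emptyset$. We construct a product decomposition for the vertex $w:=(12,y_1)$, treating the grids that contain its neighbors one at a time.

*The grid $C\times C'$.* Here $w$ is the point $(2,1)$. Choose $p_0=p_1=p_2=0$ and $p_3=2$. By Lemma 7, the bottoms are
$$(0,0),\ (0,1),\ (0,2),\ (2,1),$$
and the corresponding tops are
$$(3,b),\ (2,b),\ (1,b),\ (2,b-2).$$
So $w$ is a bottom, and for $b=3$ it is also a top. Its neighbors in this grid are $(1,1)$, $(2,0)$, $(3,1)$ and $(2,2)$. None of them is an end, except for $(2,2)$ when $b=4$. In that case $(2,2)$ is joined to $w$ by an edge of their common chain, which is not a connector.

*The neighbor $(2,y_1)$.* This is the point $(0,1)$ of the $(1,b)$-grid $(2,23)\times C'$. Choose $p_1=1$. Then the ends are $(0,0)$, $(1,0)$, $(1,b)$ and $(1,b-1)$, so this neighbor is not an end.

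*The remaining neighbors.* These are the vertices $(12,y)$ with $y\supset y_1$, $|y|=2$ and $y\ne y_2$. Each such $y$ lies in a different chain $C''\neq C'$, of some length $b''$. Its height $j$ is 0 or 1, because $\emptyset\notin C''$. The neighbor is the point $(2,j)$ of the grid $C\times C''$.

- If $j=0$, choose $p_r=0$ for all $r$. The ends are $(0,r)$ and $(3-r,b'')$ for $r\le\min\{3,b''\}$. The point $(2,0)$ is not among them, as this would require $r=1$ and $b''=0$.
- If $j=1$, choose $p_r=r$ for all $r$. The ends are the points $(r,0)$ and $(3,b''-r)$, and $(2,1)$ is not among them.

All these grids are distinct, so the choices do not conflict. In the other grids we choose arbitrarily. ∎

### 3.2. Proof of Theorem 1

*The cases $n=2,3$.* For $n=2$, the cube is itself a cycle. For $n=3$, we may permute the elements so that the longest chain is $(\emptyset,1,12,123)$. The other two chains must then be $(2,23)$ and $(3,13)$. All three lie on the cycle
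$$\emptyset,\ 1,\ 12,\ 123,\ 13,\ 3,\ 23,\ 2.$$

*The case $n=4$.* Consider the SCD
$$(\emptyset,1,12,123,1234),\quad(2,23,234),\quad(3,34,134),\quad(4,14,124),\quad(13),\quad(24).$$
The only ends adjacent to $13$ are $3$ and $134$. By Lemma 5, every 2-factor extending this SCD contains the 4-cycle $13,3,34,134$. Hence it is not a Hamiltonian cycle.

*The case $n=5$.* We read elements modulo 5. For each $i$, take the two chains
$$\{i,i+1\}\subset\{i,i+1,i+3\},$$
$$\{i\}\subset\{i,i+2\}\subset\{i,i+1,i+2\}\subset\{i,i+1,i+2,i+3\}.$$
Add $\emptyset$ and $[5]$ to one of the five longer chains. This gives an SCD.

The neighbors of the bottom $\{i,i+1\}$ in level 3 are the top of its own chain and two sets of three consecutive elements, which are not ends. So every connector at one of these five bottoms leads to level 1. That level contains only four ends, all of them belonging to chains of positive length. By Lemma 5, the SCD does not extend to a 2-factor.

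*The case $n\ge6$.* Combine Lemmas 5 and 8. ∎

### 3.3. Proof of Theorem 4

Write the vertices of $Q_{n+2}$ as $(x,s)$, where $x$ is a vertex of $Q_n$ and $s\in\{00,01,10,11\}$ records the two new elements. The original cube corresponds to $s=00$.

Consider a partition of the vertices of $Q_n$ into paths, and fix a first vertex of each path. If $(x_1,\dots,x_k)$ is one of the paths, we define the fiber of its first vertex as
$$P_{x_1}:=\big((x_1,10),\ (x_1,00),\dots,(x_k,00),\ (x_k,01),\dots,(x_1,01),\ (x_1,11)\big).$$
For every other vertex $x$, we let $P_x:=((x,10),(x,11))$.

These paths partition the vertices of $Q_{n+2}$, and each $P_x$ leads from $(x,10)$ to $(x,11)$. Hence $Q_{n+2}$ is suspended over $Q_n$ with these fibers. As $Q_n$ has a Hamiltonian cycle of even length $2^n$, Lemma 6 gives a Hamiltonian cycle of $Q_{n+2}$ that contains all fibers, and therefore all the given paths.

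For the second statement, take the SCD of $Q_6$ from Lemma 8. In a 2-factor of $Q_7$ extending it, every neighbor of $w$ in $Q_6$ has both of its edges in its own chain. So $w$ can only be joined to its single neighbor outside $Q_6$, a contradiction. ∎

## 4. Proofs of Theorems 2 and 3

In this section we use product decompositions with $|A|=\lfloor n/2\rfloor$ and $|B|=\lceil n/2\rceil$, and with arbitrary SCDs on $A$ and $B$. We write $N:=N_n$, and we let $L:=N_{|A|}N_{|B|}$ be the number of grids.

Stirling's formula gives $N_k=(1+o(1))\,2^k\sqrt{2/(\pi k)}$. Consequently, for large $n$ we have
$$L=(1+o(1))\sqrt{8/\pi}\,\frac{N}{\sqrt n}\le\frac{2N}{\sqrt n}. \tag{3}$$

### 4.1. A lower bound on the number of missed edges

As $Q_n$ is bipartite, an SCD can only be turned into a 2-factor by linking ends in even levels to ends in odd levels along alternating paths. These paths must be long if the two kinds of ends lie far apart. The next lemma makes this precise. We call a real function on the vertices of $Q_n$ *Lipschitz* if it changes by at most 1 along every edge.

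**Lemma 9.** *Let $\mathcal D$ be an SCD of $Q_n$, and let $f$ be a Lipschitz function that vanishes in all levels $k\ge n/2$. If a 2-factor misses $\mu$ edges of $\mathcal D$, then*
$$\sum_{v\text{ bottom in }\mathcal D}(-1)^{|v|}f(v)\le2\mu+N.$$

*Proof.* For a set $F$ of edges, define
$$\Psi(F):=\sum_v(-1)^{|v|}f(v)\deg_F(v).$$
An edge $uv$ with $|u|$ even contributes $f(u)-f(v)\in[-1,1]$ to this sum.

Let $H$ be the edge set of the 2-factor, and let $D$ be the edge set of $\mathcal D$. The difference $\deg_H(v)-\deg_D(v)$ counts once if $v$ is a bottom and once if $v$ is a top, and it is 0 for all other vertices. As $f$ vanishes on all tops, the sum in the lemma equals $\Psi(H)-\Psi(D)$.

This quantity is at most $|H\setminus D|+|D\setminus H|$. We have $|D\setminus H|=\mu$ and $|H|=|D|+N$, so $|H\setminus D|=\mu+N$. The lemma follows. ∎

### 4.2. Proof of Theorem 2

Let $M:=\lfloor\sqrt n/100\rfloor$. We call a chain *regular* if its index satisfies $r\ge2M-1$.

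*The decomposition.* The level of the bottom $v$ of $K_r$ does not depend on $p_r$. By (2), as $p_r$ ranges over $0,\dots,r$, the value $\delta(v)$ ranges over $r+1$ consecutive integers with the parity of $|v|$. For a regular chain, these integers meet every residue class modulo $4M$ of that parity. We can therefore choose $p_r$ so that
$$\delta(v)\equiv\begin{cases}0\pmod{4M}&\text{if $|v|$ is even},\\ 2M+1\pmod{4M}&\text{if $|v|$ is odd}.\end{cases} \tag{4}$$
For the other chains we choose $p_r$ arbitrarily. Each grid has at most $2M$ of them, so by (3) their total number is at most $2ML\le0.04N$.

*The test function.* Define
$$g(v):=M-\operatorname{dist}(\delta(v),4M\mathbb Z),\qquad h(v):=\max\{0,\lfloor n/2\rfloor-|v|\},$$
$$f(v):=\max\{-h(v),\min\{h(v),g(v)\}\}.$$
The functions $g$ and $h$ are Lipschitz, and hence so is $f$. Moreover, $|f|\le|g|\le M$, and $f$ vanishes in all levels $k\ge n/2$.

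By (4), the bottom $v$ of a regular chain satisfies $(-1)^{|v|}g(v)\ge M-1$. It follows that $(-1)^{|v|}f(v)\ge0$, and that $(-1)^{|v|}f(v)\ge M-1$ whenever $|v|\le\lfloor n/2\rfloor-M$.

*The estimate.* The chains whose bottom lies in level at most $\lfloor n/2\rfloor-M$ are exactly those that meet this level. For large $n$, their number is
$$\binom{n}{\lfloor n/2\rfloor-M}=\big(e^{-2/10^4}+o(1)\big)N\ge0.99N.$$
At least $0.95N$ of them are regular. Hence, for large $n$,
$$\sum_{v\text{ bottom}}(-1)^{|v|}f(v)\ge0.95N(M-1)-0.04NM\ge0.9NM.$$
By Lemma 9, the number of edges missed by any 2-factor is at least
$$\frac{0.9NM-N}{2}=\big(0.0045\sqrt{2/\pi}+o(1)\big)2^n,$$
which exceeds $2^n/400$ for large $n$. ∎

### 4.3. Proof of Theorem 3

*The decomposition.* In each grid and for each index $r$, consider the two conditions
$$\delta(\text{bottom of }K_r)\equiv0\pmod3,\qquad\delta(\text{top of }K_r)\equiv0\pmod5. \tag{5}$$
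By (2) and the Chinese remainder theorem, they hold exactly when $p_r$ lies in one particular residue class modulo 15. We choose as follows.

- For $r\le13$, the number $p_r$ is arbitrary.
- For $14\le r\le41$, we take $p_r\in\{0,\dots,14\}$ satisfying (5).
- For $r\ge42$, we take $p_r\in\{14,\dots,28\}$ satisfying (5).

In the last case, both $p_r$ and $r-p_r$ are at least 14.

*Isolated chains.* We claim that every chain of index $r\ge42$ and length at least 3 is isolated. Let $v=(x,y)$ be its bottom, and suppose that $v$ is adjacent to an end $v'$. As $|v|\le(n-3)/2$, we have $|v'|<n/2$. So $v'$ is the bottom of a chain, of some index $r'$.

If $r'\ge14$, then $\delta(v)$ and $\delta(v')$ are both divisible by 3. This is impossible, because they differ by 1.

If $r'\le13$, then by Lemma 7 both components of $v'$ have height at most 13 in the SCDs on $A$ and $B$. The components $x$ and $y$ have heights $p_r\ge14$ and $r-p_r\ge14$. This is impossible too, because adjacent vertices of $Q_n$ share one of their two components.

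The argument for the top is symmetric. Any end adjacent to it is a top, and we use the second condition in (5). By Lemma 7, the components of the top of $K_r$ have depths $r-p_r$ and $p_r$, so depths take the role of heights. This proves the claim.

*The remaining chains.* By (3), the number of chains of index at most 41 is at most $42L=O(N/\sqrt n)$. A chain in the grid $C\times C'$ has fewer than $|C|+|C'|$ vertices, where $|C|$ denotes the number of vertices of $C$. So these chains cover at most
$$42\sum_{C,C'}\big(|C|+|C'|\big)=42\big(2^{|A|}N_{|B|}+2^{|B|}N_{|A|}\big)=O(2^n/\sqrt n)$$
vertices.

A chain has length at least 3 exactly when it meets level $\lfloor(n-3)/2\rfloor$. The number of chains of length at most 2 is therefore
$$N-\binom{n}{\lfloor(n-3)/2\rfloor}=O(N/n),$$
and each of them has at most three vertices. This gives both bounds of the theorem.

Finally, a path or cycle formed by joining at least two chains end to end cannot contain an isolated chain. This completes the proof. ∎
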